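\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ord}{\operatorname{ord}}

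\begin{document}

\title{On Hecke fields and heights of non-classical $p$-adic eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $p$-adic eigenform whose Hecke eigenvalues are all algebraic is expected to be a twist of a classical form. We prove a partial result in this direction, in which no field of rationality, integrality or purity is assumed.

Let $t(x)$ be the degree of the field generated by the first $x$ eigenvalues, multiplied by one plus their logarithmic height. For an eigenform with irreducible Galois representation, we show that either the form is a derivative of a classical one, or $t(x)$ exceeds $x^{1/24-\epsilon}$ for arbitrarily large $x$. In particular, a non-geometric pro-modular representation whose Frobenius eigenvalues are integral Weil numbers of a fixed weight would have Hecke fields of at least polynomial growth along a sequence of $x$. The proof rests on an algebraicity criterion for $q$-series which are rapid $p$-adic limits of quasimodular forms.
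\end{abstract}

\maketitle

\section{Introduction and statement of results}

The Hecke eigenvalues of the $p$-adic modular forms of Serre \cite{SerreAntwerp} and Katz \cite{Katz} are $p$-adic numbers. Most of them are transcendental, simply because eigenforms move in families. It is natural to expect more: an eigenform whose eigenvalues are all algebraic should be classical up to twist.

For abelian Galois representations the corresponding statement is known, by work of Serre \cite{SerreAbelian} and Henniart \cite{Henniart} based on transcendence theorems of Lang and Waldschmidt. In dimension two, the classicality theorems of Kisin \cite{Kisin}, Emerton \cite{EmertonLG} and Pan \cite{Pan} start instead from a Hodge-theoretic condition at $p$. Khare, Larsen and Ramakrishna \cite{KLR} showed that conditions on Frobenius polynomials alone do not suffice if infinitely many primes may ramify. They constructed non-geometric representations whose Frobenius polynomials are integral and pure at almost all unramified primes.

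Here we consider finitely ramified representations, with no condition at $p$. We do not prove the full transcendence statement. We show that if a counterexample exists, then its eigenvalues have large height or generate large fields.

Fix a prime $p$ and embeddings of $\Qbar$ into $\C$ and $\C_p$. Let $L/\Q_p$ be a finite extension with ring of integers $\OO$, and let
\[
\rho:\Gal(\Qbar/\Q)\to\GL_2(L)
\]
be continuous and unramified outside $Np$. Write $X^2-a_\ell X+d_\ell$ for the characteristic polynomial of Frobenius at $\ell\nmid Np$, and define
\[
f_\rho:=\sum_{m\ge1}a_mq^m,\qquad\text{where}\qquad
\sum_{m\geq 1} \frac{a_m}{m^{s}}=\prod_{\ell\nmid Np}\left(1-a_\ell\ell^{-s}+d_\ell\ell^{-2s}\right)^{-1}.
\]
We call $\rho$ \emph{pro-modular} if $(a_\ell,d_\ell)_\ell$ is a point of the completed Hecke algebra of some tame level. This holds for the representation attached to any $p$-adic eigenform, for instance to any point of the eigencurve.

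Given $f=\sum_{m\geq 0} a_mq^m\in\Qbar[[q]]$, let $d_f(x)$ be the degree of $\Q(a_m:m\le x)$, and let $h_f(x)$ be the absolute logarithmic Weil height of the point $(1:a_0:\dots:a_{\lfloor x\rfloor})$. Put
\[
t_f(x):=d_f(x)\,\bigl(1+h_f(x)\bigr).
\]
We say that $f$ is \emph{small} if $t_f(x)=O(x^c)$ for some $c<1/24$. Finally, let $\varepsilon$ be the $p$-adic cyclotomic character, and let $\rho_g$ be the representation attached to a newform $g$.

\begin{theorem}\label{ThmMain}
Suppose that $\rho$ is absolutely irreducible and pro-modular, and that $f_\rho$ has algebraic coefficients. Then exactly one of the following holds.
\begin{enumerate}
\item There are a cuspidal newform $g$ of weight at least $1$ and an integer $j\ge0$ such that $\rho\simeq\rho_g\otimes\varepsilon^j$. In this case $t_{f_\rho}(x)=O(\log x)$.
\item We have
\[
\limsup_{x\to\infty}\frac{\log t_{f_\rho}(x)}{\log x}\ge\frac1{24}.
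\]
\end{enumerate}
\end{theorem}

If the Frobenius eigenvalues are integral Weil numbers of a fixed weight, then the height is negligible and the theorem becomes a statement about fields.

\begin{corollary}\label{CorPure}
Suppose that $\rho$ is absolutely irreducible and pro-modular. Suppose that for some $B$ and all $\ell\nmid Np$, the eigenvalues of Frobenius at $\ell$ are algebraic integers whose conjugates have absolute value at most $\ell^B$. Then either $\rho$ is as in Theorem \ref{ThmMain} (1), or for every $c<1/24$ there are arbitrarily large $x$ with
\[
[\Q(a_\ell,d_\ell:\ell\le x):\Q]>x^c .
\]
\end{corollary}

\begin{remark}
Pro-modularity is expected for every odd, irreducible, finitely ramified $\rho$. For odd $p$ it is known under conditions on the residual representation (see \cite[Theorem 1.2.3]{EmertonLG}). For $p=2$ the preprint \cite{OpenAI} proves it without such conditions. We do not use these results.
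\end{remark}

Our main tool does not require an eigenform. Let $E_2,E_4,E_6$ be the Eisenstein series of level $1$ with constant term $1$. For a level $M$, let $\QQ_n(M)\subset\C_p[[q]]$ be the span of the quasimodular forms on $\Gamma_1(M)$ of weight at most $n$.

\begin{definition}\label{DefApprox}
A series $f\in\OO[[q]]$ is \emph{approximable} if there are positive integers $M$ and $C$ such that, for every $n\ge1$, it is congruent modulo $p^n$ to an element of $\QQ_{Cn}(M)\cap\OO[[q]]$.
\end{definition}

\begin{theorem}\label{ThmAlg}
If $f\in\OO[[q]]\cap\Qbar[[q]]$ is approximable and small, then $f$ is algebraic over $\Q(E_2,E_4,E_6)$.
\end{theorem}

\begin{remark}
Theorem \ref{ThmAlg} is in the tradition of the criteria of Borel--Dwork \cite{Dwork} and Andr\'e \cite{Andre}, and of the holonomy bounds of Calegari--Dimitrov--Tang \cite{CDT}. Instead of radii of convergence, it uses the cubic growth of $\dim\QQ_n(M)$. The proof combines the box principle with a resultant argument of the kind found in Gel'fond's criterion \cite{Gelfond}.
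\end{remark}

\begin{example}
Let $\Delta=\sum\tau(m)q^m$ and $\rho=\rho_\Delta\otimes\varepsilon^{-6}$, so that
\[
f_\rho=\sum_{p\nmid m}\tau(m)m^{-6}q^m .
\]
This series is approximable by Proposition \ref{PropApprox}, and $t_{f_\rho}(x)=O(x)$. Since $a_\ell^2-a_{\ell^2}=\ell^{-1}$, every prime $\ell\ne p$ occurs in a denominator. By Lemma \ref{LemEis}, $f_\rho$ is not algebraic over $\Q(E_2,E_4,E_6)$. So Theorem \ref{ThmAlg} fails if linear growth of $t_f$ is allowed. We do not expect the exponent $1/24$ to be optimal.
\end{example}

Section \ref{SecQM} collects the facts we need about quasimodular forms. In Section \ref{SecApprox} we use completed cohomology to show that $f_\rho$ is approximable. Theorem \ref{ThmAlg} is proved in Section \ref{SecAlg}. In Section \ref{SecEigen} we study eigenforms which are algebraic over $\Q(E_2,E_4,E_6)$, and deduce Theorem \ref{ThmMain} and Corollary \ref{CorPure}.

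\section{Quasimodular forms}\label{SecQM}

\subsection{$q$-series and the action of the weight}
The graded ring of quasimodular forms on $\Gamma_1(M)$ is the polynomial ring in $E_2$ over the ring of modular forms (see \cite{KZ}). It embeds in the ring of $q$-series, and $\theta:=q\,\frac{d}{dq}$ raises weights by $2$. For fixed $M$ we have
\begin{equation}\label{EqnDim}
\QQ_n(M)\,\QQ_{n'}(M)\subset\QQ_{n+n'}(M)\qquad\text{and}\qquad\dim\QQ_n(M)=O(n^3).
\end{equation}
As usual, $U_\ell$ sends $\sum b_mq^m$ to $\sum b_{\ell m}q^m$, and $V_\ell$ sends it to $\sum b_mq^{\ell m}$.

Suppose $p\mid M$, and let $\widehat\QQ(M)$ be the closure of $\bigcup_n\QQ_n(M)$ for the supremum norm on coefficients. Modular forms of level $M$ and the series $E_2$ lie in Katz's ring of generalized $p$-adic modular functions, after inverting $p$. The diamond operators and the $q$-expansion principle on that ring give the following.

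\begin{theorem}[{Katz \cite[Chapter V]{Katz}}]\label{ThmKatz}
For each $z\in1+M\Z_p$ there is an isometric $\C_p$-algebra automorphism $[z]$ of $\widehat\QQ(M)$ which multiplies each quasimodular form of weight $k$ by $z^k$.
\end{theorem}

We will also use two deep theorems about complex modular forms.

\begin{theorem}[{Nesterenko \cite[Theorem 3]{Nesterenko}}]\label{ThmNest}
There is an absolute constant $c_0$ such that every non-zero $S\in\C[X_1,X_2,X_3]$ of degree at most $e$, where $e\geq1$, satisfies
\[
\ord_qS(E_2,E_4,E_6)\le c_0e^3 .
\]
\end{theorem}

\begin{theorem}[Calegari--Dimitrov--Tang \cite{CDT}]\label{ThmCDT}
A holomorphic modular form of integral weight on a finite index subgroup of $\SL_2(\Z)$ whose $q$-expansion lies in $\Z[[q]]$ is modular for a congruence subgroup.
\end{theorem}

\subsection{Algebraic functions of $E_2$, $E_4$ and $E_6$}
The series $E_2,E_4,E_6$ are algebraically independent. Let $\FF_0:=\Qbar(E_2,E_4,E_6)$, and let $\FF$ be its algebraic closure in the field $\bigcup_r\Qbar((q^{1/r}))$ of Puiseux series. The derivations
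\[
\partial:=\frac{\partial}{\partial E_2},\qquad
W:=2E_2\frac{\partial}{\partial E_2}+4E_4\frac{\partial}{\partial E_4}+6E_6\frac{\partial}{\partial E_6}
\]
extend uniquely from $\FF_0$ to $\FF$, and $W\partial=\partial W-2\partial$. Their common kernel in $\FF_0$ is $\Qbar(J)$, where $J:=E_4^3/\Delta$. The derivation $\theta$ preserves $\FF_0$, and hence $\FF$.

For rational $a>0$ and $b$, let $\sigma_{a,b}$ be the automorphism $q^r\mapsto e^{2\pi irb}q^{ar}$ of the Puiseux field. It corresponds to $\tau\mapsto a\tau+b$.

\begin{lemma}\label{LemCommute}
Each $\sigma=\sigma_{a,b}$ preserves $\FF$, and on $\FF$ we have
\[
\partial\sigma=a^{-1}\sigma\partial,\qquad \theta\sigma=a\,\sigma\theta,\qquad W\sigma=\sigma W .
\]
Consequently $\partial$, $\theta$ and $W$ preserve $\FF\cap\Qbar((q))$, and on this space $W$ and $\theta^j\partial^j$ commute with every $U_\ell$ and $V_\ell$.
\end{lemma}

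\begin{proof}
Let $g$ be a modular form of weight $k$ on a congruence subgroup, with algebraic coefficients. Then $g^{12}/\Delta^k$ is algebraic over $\C(J)$, and so over $\Qbar(J)$ by linear algebra. Thus $g\in\FF$, $\partial g=0$ and $Wg=kg$.

This applies to $\sigma E_4$, $\sigma E_6$ and $\sigma E_2-a^{-1}E_2$, which are modular of weights $4$, $6$ and $2$. Hence $\sigma\FF_0\subset\FF$ and $\sigma\FF\subset\FF$. It also shows that $\partial\sigma-a^{-1}\sigma\partial$ and $W\sigma-\sigma W$ kill $E_2,E_4,E_6$. These two maps are derivations along $\sigma$, so they vanish on $\FF_0$ and on its algebraic extension $\FF$. The relation for $\theta$ is clear.

The last assertion follows because $\Qbar((q))$ is the fixed field of $\sigma_{1,1}$, and on this field $V_\ell=\sigma_{\ell,0}$ and $U_\ell=\ell^{-1}\sum_{b=0}^{\ell-1}\sigma_{1/\ell,b/\ell}$.
\end{proof}

The first part of the next lemma is a form of Eisenstein's theorem.

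\begin{lemma}\label{LemEis}
Let $u\in\FF\cap\Qbar[[q]]$.
\begin{enumerate}
\item There are a number field $E$ and an integer $t\geq 1$ with $u\in\OO_E[1/t][[q]]$.
\item If $u$ has radius of convergence at least $1$ at every finite place of $E$, then its coefficients have bounded denominators.
\end{enumerate}
\end{lemma}

\begin{proof}
The series $u$ is algebraic over $\Q(E_2,E_4,E_6)$. Clearing denominators in its minimal polynomial gives $R\in\Z[[q]][X]$ with $R(u)=0$ and $R'(u)\neq0$. Let $s=\ord_qR'(u)$, and write $u=u_0+q^sw$, where $u_0$ is a polynomial of degree at most $s$ and $w(0)=0$. Then $\ord_qR'(u_0)=s$. Taylor's formula, divided by $q^{2s}$, gives
\[
\gamma_0+\gamma_1w+\gamma_2w^2+\dots=0,\qquad\gamma_1(0)\ne0 .
\]
Here the $\gamma_i$ are power series over the ring $A$ generated by the coefficients of $u_0$. Solving recursively, we find $w\in A[1/\gamma_1(0)][[q]]$. This proves (1).

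For (2) it suffices to treat one place $v\mid t$. For $0<r<1$, the norm $|\sum b_mq^m|_r=\max|b_m|_vr^m$ is multiplicative on series which converge on the open unit disc. Let $\gamma$ be the leading coefficient of $R$. Then $\gamma u$ is integral over $\Z[[q]]$, so $|\gamma u|_r\le1$. For $r\ge1/2$ this gives $|u|_r\le|\gamma|_{1/2}^{-1}$. Now let $r\to1$.
\end{proof}

\section{Approximation of $p$-adic eigenforms}\label{SecApprox}

In this section $\rho$ is absolutely irreducible and pro-modular. Enlarging $N$ only replaces some coefficients of $f_\rho$ by $0$, which does not increase $t_{f_\rho}$. So we may assume that $N\ge3$, that $p\nmid N$, and that the tame level is the principal congruence subgroup $K^p$ of level $N$.

\subsection{The Hecke algebra and completed cohomology}
Let $\T$ be the polynomial ring over $\OO$ in symbols $T_\ell$ and $D_\ell$ for $\ell\nmid Np$. It acts on modular forms of weight $k$, with $D_\ell$ acting as $\ell^{k-1}\langle\ell\rangle$. Define $T_m\in\T$ by
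\[
\sum_{m\geq 1} T_mm^{-s}=\prod_{\ell\nmid Np}(1-T_\ell\ell^{-s}+D_\ell\ell^{-2s})^{-1}.
\]
For an $\OO$-linear map $\mu:\T\to\C_p$, put $f_\mu:=\sum\mu(T_m)q^m$. Then $f_\rho=f_\lambda$, where $\lambda:\T\to\OO$ is the homomorphism with $\lambda(T_\ell)=a_\ell$ and $\lambda(D_\ell)=d_\ell$.

Let $K=\GL_2(\Z_p)$, and let $Y$ be the open modular curve of level $K^pK$. A $K$-module $\mathcal W$ defines a local system on $Y$, and $\T$ acts on $H^1(Y,\mathcal W)$ functorially in $\mathcal W$. Each component of $Y$ has a finitely generated free fundamental group. So there is an integer $s$, and a surjection $\mathcal W^s\to H^1(Y,\mathcal W)$ which is natural in $\mathcal W$.

Take $\mathcal W$ to be the space $\mathcal C(K,L)$ of continuous functions, with the action by left translation. This gives Emerton's completed cohomology $\Pi$ (see \cite{EmertonInt}), together with a surjection
\[
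\pi:\mathcal C(K,L)^s\to\Pi
\]
of admissible Banach representations of $K$, which now acts by right translation. The unit ball of $\Pi$ is stable under $\T$. We need the following three facts.

\begin{enumerate}
\item[(A)] Since $\rho$ is absolutely irreducible and pro-modular, the $\lambda$-eigenspace of $\Pi$ is non-zero. This is due to Pan \cite[Corollary 6.3.6]{Pan}; his restrictions for $p=2,3$ were removed by Pa\v{s}k\=unas--Tung \cite[Section 7]{PT}.
\item[(B)] The locally analytic vectors in an admissible Banach representation of $K$ are dense, and passing to them is an exact functor (Schneider--Teitelbaum \cite[Theorem 7.1]{ST}).
\item[(C)] By the Eichler--Shimura isomorphism, there is an integer $N_1$ with the same prime divisors as $N$ such that the following holds for all $a,b\ge0$. The action of $\T$ on $H^1(Y,\Sym^a\St\otimes(\det\St)^b)$ is semisimple, and each eigensystem has the form
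\begin{equation}\label{EqnSystems}
T_\ell\mapsto\ell^b\,a_\ell(g),\qquad D_\ell\mapsto\ell^{a+2b+1}\chi(\ell),
\end{equation}
where $g\in M_{a+2}(N_1,\chi)$ is a normalized eigenform. Here $\St$ is the standard representation of $K$ or its dual, according to the convention for the Hecke action.
\end{enumerate}

Let $\Sigma_r$ be the finite set of systems (\ref{EqnSystems}) with $a+2b\le r$, and put $M=N_1(Np)^2$. For $\mu\in\Sigma_r$, the series $f_\mu$ is obtained from $g$ by deleting the terms whose index is not prime to $Np$ and then applying $\theta^b$. It is therefore quasimodular of level $M$ and weight $a+2b+2$. In particular
\begin{equation}\label{EqnMu}
f_\mu\in\QQ_{r+2}(M),\qquad\text{and}\qquad[\ell]f_\mu=\mu(\ell D_\ell)f_\mu\ \text{ for primes }\ell\equiv1\pmod M.
\end{equation}

\subsection{The rate of approximation}
The following is a quantitative form of the well-known density of algebraic vectors in completed cohomology.

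\begin{proposition}\label{PropApprox}
With the notation above, the following are true.
\begin{enumerate}
\item The series $f_\rho$ is approximable, with level $M$.
\item For every prime $\ell\equiv1\pmod M$ we have $[\ell]f_\rho=\ell d_\ell f_\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
The $\lambda$-eigenspace of $\Pi$ is a closed subrepresentation. By (A) and (B) it contains a non-zero vector $v=\pi(\varphi)$, where the components of $\varphi$ are locally analytic functions on $K$.

Choose four matrix coefficients on $K$ which span a copy of $\St\oplus\St$ under left translation and identify $K$ with a compact open subset of $\Z_p^4$. Let $\mathcal P_r$ be the space of polynomials of degree at most $r$ in them. Under left translation, $\mathcal P_r$ is a sum of representations $\Sym^a\St\otimes(\det\St)^b$ with $a,b\ge0$ and $a+2b\le r$. Extend $\varphi$ by zero to $\Z_p^4$. By Amice's theorem \cite{Amice}, the Mahler coefficients of a locally analytic function decay exponentially. So there are $\epsilon>0$ and $\varphi_r\in\mathcal P_r^s$ with
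\[
\|v-\pi(\varphi_r)\|=O(p^{-\epsilon r}).
\]

Let $I_r=\bigcap_{\mu\in\Sigma_r}\ker\mu$. The vector $\pi(\varphi_r)$ lies in the image of $H^1(Y,\mathcal P_r)$, so $I_r$ kills it by (C). For $T\in I_r$ we get
\[
|\lambda(T)|_p\,\|v\|=\|T(v-\pi(\varphi_r))\|\le\|v-\pi(\varphi_r)\|.
\]
Hence there is an integer $C$ such that $\lambda(I_{Cn})\subset p^n\OO$ for all $n\ge1$.

Put $r=Cn$. The quotient $\T/I_r$ is finite and free over $\OO$. Therefore $\lambda\bmod p^n$ lifts to an $\OO$-linear map $\lambda_n:\T/I_r\to\OO$. Any such map is a $\C_p$-linear combination of the $\mu\in\Sigma_r$, because $\Sigma_r$ is stable under $\Gal(\overline L/L)$ and so $(\T/I_r)\otimes_\OO\C_p\simeq\C_p^{\Sigma_r}$. By (\ref{EqnMu}), the series $f_{\lambda_n}$ lies in $\QQ_{Cn+2}(M)\cap\OO[[q]]$. It is congruent to $f_\rho$ modulo $p^n$, which proves (1).

Equation (\ref{EqnMu}) also gives
\[
[\ell]f_{\lambda_n}=\sum_m\lambda_n(\ell D_\ell T_m)q^m\equiv\ell d_\ell f_\rho\pmod{p^n}.
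\]
Since $[\ell]$ is continuous, (2) follows on letting $n\to\infty$.
\end{proof}

\section{The algebraicity criterion}\label{SecAlg}

Let $f$ be as in Theorem \ref{ThmAlg}, with $t_f(x)=O(x^c)$ and $0<c<1/24$. Choose real numbers $A$ and $\nu$ with
\[
A>6\qquad\text{and}\qquad1+Ac<\nu<5/4 .
\]
For a polynomial $P$ in $X_0,\dots,X_3$ we write $P[f]:=P(f,E_2,E_4,E_6)$. Implied constants in this section may depend on $f$, $A$ and $\nu$, but not on $D$.

\begin{lemma}\label{LemAux}
For every large integer $D$ there is a non-zero $P_D\in\Z[X_0,\dots,X_3]$ of total degree at most $D$ such that $\ord_qP_D[f]>D^A$.
\end{lemma}

\begin{proof}
Put $n=\lfloor D^\nu\rfloor\geq D$. Let $M$ and $C$ be as in Definition \ref{DefApprox}, and let $\Lambda_r=\QQ_r(M)\cap\OO[[q]]$. This module embeds in $\OO^w$ for some $w$, by taking the first $w$ coefficients. By (\ref{EqnDim}) it is free of rank $O(r^3)$ over $\Z_p$.

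Taking differences of successive approximations, we can write $f=\sum_{i\ge0}p^ig_i$ with $g_i\in\Lambda_{C(i+1)}$. Modulo $p^n$, the power $f^a$ is a sum of terms $p^{i_1+\dots+i_a}g_{i_1}\cdots g_{i_a}$ with $i_1+\dots+i_a<n$, and these lie in $\Lambda_{C(n+a)}$. So if $P$ has integer coefficients and degree at most $D$, then $P[f]$ is congruent modulo $p^n$ to an element of $\Lambda_{(2C+6)n}$. There are only
\[
p^{O(n^4)}=\exp\left(O(D^{4\nu})\right)
\]
such residue classes. On the other hand, there are at least $2^{D^5/24}$ polynomials of degree at most $D$ with integer coefficients in $[0,2^D]$. Since $4\nu<5$, two of them give the same class. Their difference $P_D$ is non-zero, has coefficients of absolute value at most $2^D$, and satisfies
\begin{equation}\label{EqnCong}
P_D[f]\equiv0\pmod{p^n}.
\end{equation}

Let $x=D^A$, and let $\beta$ be the coefficient of $q^m$ in $P_D[f]$ for some $m\le x$. It is the value at $(a_0,\dots,a_{\lfloor x\rfloor})$ of an integer polynomial of degree at most $D$. The coefficients of $E_2,E_4,E_6$ up to $q^x$ are $O(x^5)$, and $m$ has at most $(x+1)^D$ ordered decompositions into $D$ non-negative parts. So the sum of the absolute values of the coefficients of this polynomial is $\exp(O(D\log x))$. It follows that the height of $\beta$ satisfies
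\[
h(\beta)\le D\,h_f(x)+O(D\log x).
\]
If $\beta\ne0$, then (\ref{EqnCong}) and Liouville's inequality give
\[
n\log p\le d_f(x)\,h(\beta)=O\left(D\,t_f(x)\log x\right)=O\left(D^{1+Ac}\log D\right).
\]
This is false for large $D$, because $\nu>1+Ac$. Hence $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmAlg}]
Factor $P_D$ into irreducible polynomials over $\Q$. Degrees and orders of vanishing are both additive. So some irreducible factor $R_D$, of degree $e_D$ with $1\le e_D\le D$, satisfies
\[
\ord_qR_D[f]\ge e_DD^{A-1}.
\]

Suppose that $R_D$ and $R_{D+1}$ are not proportional, and let $e=\min(e_D,e_{D+1})$. The ideal they generate contains a non-zero $S\in\Q[X_1,X_2,X_3]$ of degree at most $e_De_{D+1}$. Indeed, if one of them does not involve $X_0$ we take that one, and otherwise we take their resultant with respect to $X_0$. By Theorem \ref{ThmNest},
\[
eD^{A-1}\le\ord_qS(E_2,E_4,E_6)\le c_0(e_De_{D+1})^3\le c_0\,e\,(D+1)^5 .
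\]
Since $A>6$, this is impossible for large $D$.

Therefore all $R_D$ with $D$ large are proportional to a single non-zero polynomial $R$, and $R[f]=0$. The polynomial $R$ involves $X_0$ because $E_2,E_4,E_6$ are algebraically independent.
\end{proof}

\section{Algebraic eigenforms}\label{SecEigen}

Throughout this section $\rho$ is as in Section \ref{SecApprox}, and we assume that $f:=f_\rho$ has algebraic coefficients and is small. By Proposition \ref{PropApprox} and Theorem \ref{ThmAlg} we have $f\in\FF$. By Lemma \ref{LemEis} its coefficients lie in a number field $E$. So do the numbers $d_\ell=a_\ell^2-a_{\ell^2}$. Smallness then gives
\begin{equation}\label{EqnGrowth}
|a_m|_v\le\exp\left(O(m^c)\right)\qquad\text{at each place $v$ of $E$,}
\end{equation}
for some $0<c<1/24$.

\subsection{The weight and the depth}

\begin{lemma}\label{LemUnique}
There are constants $\kappa,c_1,c_2,\ldots\in\Qbar$ such that
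\[
Wf=\kappa f\qquad\text{and}\qquad\partial^jf=c_j\sum_{m\geq 1}a_mm^{-j}q^m .
\]
\end{lemma}

\begin{proof}
Consider the equations
\[
U_\ell u=0\quad(\ell\mid Np),\qquad U_\ell u+d_\ell V_\ell u=a_\ell u\quad(\ell\nmid Np)
\]
for $u\in\Qbar((q))$. A solution has no terms of negative degree, since otherwise $d_\ell V_\ell u$ would have lower order than the other two terms. It has no constant term, since $U_pu=0$. The equations then determine all its coefficients recursively from that of $q$. So the solutions are the multiples of $f$.

By Lemma \ref{LemCommute}, both $Wf$ and $\theta^j\partial^jf$ are solutions. The same lemma shows that $U_p\partial^jf=0$, so $\partial^jf$ has no constant term. It is therefore determined by $\theta^j\partial^jf$.
\end{proof}

\begin{lemma}\label{LemWeight}
The number $\kappa$ is an integer. For every prime $\ell\equiv1\pmod M$, the quotient $d_\ell/\ell^{\kappa-1}$ is a root of unity.
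\end{lemma}

\begin{proof}
Let $X^e+u_1X^{e-1}+\dots+u_e$ be the minimal polynomial of $f$ over $\FF_0$, so that $u_e\ne0$. Apply $W-e\kappa$ to the equation satisfied by $f$. By minimality we get $Wu_i=i\kappa u_i$ for all $i$.

Write $u_e=P/Q$ with $P$ and $Q$ coprime polynomials in $E_2,E_4,E_6$. The relation $Q\,WP-P\,WQ=e\kappa PQ$ shows that $P\mid WP$ and $Q\mid WQ$. Since $W$ does not raise degrees, $P$ and $Q$ are eigenvectors of $W$, that is, quasimodular forms of pure weight. Hence $e\kappa\in\Z$.

Extend $[\ell]$ to the fraction field of $\widehat\QQ(M)$. It preserves $\FF_0$ and multiplies $u_e$ by $\ell^{e\kappa}$. It also carries the minimal polynomial of $f$ to that of $[\ell]f=\ell d_\ell f$ (Proposition \ref{PropApprox}). Comparing constant terms gives
\[
(\ell d_\ell)^e=\ell^{e\kappa}.
\]
Choose $\ell$ unramified in $E$. Since $d_\ell\in E$, its valuation at a prime above $\ell$ is an integer, and so $\kappa\in\Z$. The second assertion follows from the same identity.
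\end{proof}

\begin{proposition}\label{PropLowest}
There is an integer $j\ge0$ such that $k:=\kappa-2j$ is positive and the series
\[
G:=\sum_{m\geq 1}a_mm^{-j}q^m
\]
lies in $\FF$ and satisfies $\partial G=0$ and $WG=kG$.
\end{proposition}

\begin{proof}
Suppose $\partial^jf\ne0$. By Lemma \ref{LemUnique} the series $\sum a_mm^{-j}q^m$ lies in $\FF$. By Lemma \ref{LemEis}, its coefficients are integral at all primes above $\ell$ once $\ell$ is large. In particular this is true of
\[
(a_\ell\ell^{-j})^2-a_{\ell^2}\ell^{-2j}=d_\ell\ell^{-2j}.
\]
Taking $\ell\equiv1\pmod M$, Lemma \ref{LemWeight} gives $2j\le\kappa-1$.

So there is a largest $j\ge0$ with $\partial^jf\ne0$. For this $j$ the series $G$ is a constant multiple of $\partial^jf$. Thus $\partial G=0$, and $WG=kG$ follows from $W\partial=\partial W-2\partial$.
\end{proof}

\subsection{Modularity}

\begin{proposition}\label{PropModular}
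The series $G$ lies in $M_k(\Gamma_1(M'))$ for some multiple $M'$ of $M$.
\end{proposition}

\begin{proof}
Both $\partial$ and $W$ kill $G^{12}/\Delta^k$. They therefore kill the coefficients of its minimal polynomial over $\FF_0$, so $G^{12}/\Delta^k$ is algebraic over $\Qbar(J)$. Hence there is a non-zero $\Psi\in\Q[X,Y]$ with
\begin{equation}\label{EqnPsi}
\Psi\left(J,G^{12}/\Delta^k\right)=0 .
\end{equation}

Let $\iota:E\to\C$ be any embedding. By (\ref{EqnGrowth}), the series $G^\iota$ defines a holomorphic function of $\tau$ in the upper half plane. It satisfies (\ref{EqnPsi}), and so does $G^\iota|_k\gamma$ for every $\gamma\in\SL_2(\Z)$. The equation has only finitely many holomorphic solutions. Thus $G^\iota$ is invariant in weight $k$ under a subgroup of finite index. The equation also shows that $G^\iota$ is meromorphic at the cusps.

As $y=\operatorname{Im}\tau\to0$, the bound (\ref{EqnGrowth}) gives $|G^\iota(\tau)|\le\exp(o(1/y))$. A pole at a cusp $r\in\Q$ would force $|G^\iota(r+iy)|\ge\exp(\delta/y)$ for some $\delta>0$ and all small $y$. So $G^\iota$ is holomorphic at every cusp.

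By (\ref{EqnGrowth}) and Lemma \ref{LemEis} (2), $G$ has bounded denominators. For each $\alpha\in E$, a non-zero integer multiple of $\sum_\iota\iota(\alpha)G^\iota$ therefore satisfies the hypotheses of Theorem \ref{ThmCDT}. The series $G$ is a linear combination of finitely many such sums, so it is modular for some $\Gamma(M')$ with $M\mid M'$. It is also invariant under $\tau\mapsto\tau+1$, and hence under $\Gamma_1(M')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
In case (1) the coefficients of $f_\rho$ are integers of a fixed number field, and all their conjugates grow polynomially. So $t_{f_\rho}(x)=O(\log x)$, and (2) fails.

Conversely, suppose that (2) fails. Then $f_\rho$ is small, and the results of this section apply. Let $\ell\nmid M'$, and put $b_\ell=a_\ell\ell^{-j}$ and $e_\ell=d_\ell\ell^{-2j}$. The definition of $G$ and the formula for the classical Hecke operator give
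\[
U_\ell G+e_\ell V_\ell G=b_\ell G,\qquad T_\ell G=U_\ell G+\ell^{k-1}V_\ell\langle\ell\rangle G .
\]
Put $u=\ell^{k-1}\langle\ell\rangle G-e_\ell G$. Then both $u$ and $V_\ell u=T_\ell G-b_\ell G$ lie in $M_k(\Gamma_1(M'))$. The diamond operators commute with $V_\ell$, so the same holds for each nebentypus component of $u$. Since $k\geq1$ and $\ell\nmid M'$, each component is zero by \cite[Theorem 4.6.4]{Miyake}. Therefore
\[
T_\ell G=b_\ell G\qquad\text{and}\qquad\ell^{k-1}\langle\ell\rangle G=e_\ell G .
\]

So $G$ is a classical eigenform away from $M'$. Its semisimple Galois representation \cite{Deligne,DS} has the same Frobenius polynomials as $\rho\otimes\varepsilon^{-j}$, and the two are isomorphic by the theorems of Chebotarev and Brauer--Nesbitt. As $\rho$ is absolutely irreducible, this eigensystem is not Eisenstein. It therefore belongs to a cuspidal newform $g$, and $\rho\simeq\rho_g\otimes\varepsilon^j$.
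\end{proof}

\begin{proof}[Proof of Corollary \ref{CorPure}]
Each $a_m$ is an algebraic integer whose conjugates have absolute value at most $m^{B+1}$. Hence $h_{f_\rho}(x)=O(\log x)$. The coefficients $a_m$ with $m\le x$ lie in $\Q(a_\ell,d_\ell:\ell\le x)$. If the degree of this field were at most $x^c$ for some $c<1/24$ and all large $x$, then alternative (2) of Theorem \ref{ThmMain} would fail, and so (1) would hold.
\end{proof}

\end{document}
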